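\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,hyperref}

\numberwithin{equation}{section}
\newenvironment{proof}[1]{\addvspace{\medskipamount}\par\noindent{\it Proof#1}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\def\td{\mathrm{d}}
\def\te#1{\mathrm{e}^{#1}}
\def\ii{\mathrm{i}}
\def\F{\mathcal{F}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\DD{\mathbb{D}}
\def\D{\Delta}
\def\G{\Gamma}
\def\e{\varepsilon}
\def\w{\omega}
\def\mc{\mathcal}
\def\WH{\widehat}
\def\Ch{\mathsf{C}}
\def\Sp{\mathsf{S}}
\def\HH{\tilde{\mathcal{H}}^2}
\def\dto{\stackrel{\mathrm{d}}{\longrightarrow}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{remarks}[Thm]{Remark}
\newtheorem{as}[Thm]{Assumption}
\newenvironment{Rem}{\begin{remarks}\rm}{\end{remarks}}
\newenvironment{As}{\begin{as}\rm}{\end{as}}

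\begin{document}

\title{{\bf\Large On the limit theorem for dynamic spectral risk measures:\\
a short forward proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{{\em Keywords:} Spectral risk measure,
Choquet expectation, $g$-expectation, random walk, limit theorem.\newline
{\em Subject Classification.} Primary: 60F17, 60H10; Secondary: 91G70.}}

\vspace{-0.6cm}
\begin{quote}
{\small{\bf Abstract.} Madan, Pistorius and Stadje showed that suitably scaled
iterated spectral risk measures of path-functionals of lattice random walks converge
in law, as processes, to a dynamic spectral risk measure. Their proof rests on a
general approximation theorem for backward stochastic differential equations with
jumps. We give a short direct proof. An elementary integrand, run forward in time,
yields exact solutions of both the discrete recursion and the limiting equation, and
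these converge by the continuous mapping theorem. A one-step variance bound then
carries the convergence over to general positions. The argument gives joint
convergence with the random walk, and asks only for a second moment of the L\'evy
measure.}
\end{quote}

\section{Introduction}\label{intro}
A spectral risk measure \cite{Ac,Kusuoka} is an expectation under a concavely distorted
probability. Applying it repeatedly, backwards along a time-grid, produces a
time-consistent dynamic risk measure. Madan, Pistorius and Stadje \cite{MPS} determined
the limit of this construction when the grid is refined, the distortion is rescaled,
and the underlying random walk tends to a pure jump L\'evy process. The limit, which
they call a {\em dynamic spectral risk measure} (DSR), solves a backward stochastic
differential equation (BSDE) whose driver is a sum of two Choquet integrals. The
purpose of this article is to give a short proof of their functional limit theorem
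\cite[Theorem 5.2]{MPS}, which is contained in Theorem~\ref{main} below.

In \cite{MPS} the iterated risk measure is rewritten as a backward stochastic
difference equation, and the result is deduced from \cite[Theorem 4.1]{MPS1}. (The
possibility of a proof by duality is also mentioned there.) Most of the work lies in
the latter theorem. Its proof combines a smoothing of the data, an induction over
Picard iterates, and results of M\'emin \cite{Memin} on extended convergence of
filtrations and of predictable brackets. This strategy goes back to Briand, Delyon and
M\'emin \cite{BDM1,BDM2}. The later stability theorem of Papapantoleon, Possama\"i and
Saplaouras \cite{PPS}, which covers a far larger class of equations, also proceeds
through Picard iterates, together with a stability theorem for martingale
representations. For related limit theorems for risk measures we refer to \cite{KuMo},
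where a non-linear partial differential equation is used, and to \cite{SIME} for the
Brownian case.

Our proof never identifies the integrand of the discrete equation, and does not compare
the filtrations. We take the solution $(Y,Z)$ of the limiting BSDE, replace $Z$ by a
nearby elementary integrand $z$, and run the equation {\em forward} from $Y_0$. This
gives a process $U$ close to $Y$, which is a finite sum of jumps plus a piecewise
linear drift. The same recipe applied to the random walk gives a process $U^\D$. Three
observations complete the proof.
\begin{itemize}
\item[{\bf (a)}] By cash invariance, $U^\D$ is {\em exactly} the iterated spectral risk
measure of $-U^\D_T$.
\item[{\bf (b)}] By the continuous mapping theorem, $U^\D$ converges in law to $U$,
jointly with the random walk.
\item[{\bf (c)}] One step of the iteration, of length $\D$, increases mean-square
distances by a factor of at most $1+O(\D)$. Hence a small error at the horizon remains
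small at all earlier times, uniformly in $\D$.
\end{itemize}
From the theory of BSDEs we need only the well-posedness of the limiting equation,
which is already required to define the DSR. The other results that we quote are the
subadditivity of the Choquet integral and textbook facts on martingales and weak
convergence.

Reading a BSDE as a forward equation that is steered towards its terminal value is a
known idea; see \cite{KZ,CZ}. Numerical errors are bounded in terms of the terminal
mismatch by Bender and Steiner \cite{BS} and by Han and Long \cite{HL}. These two
works, which treat time-discretisations of equations driven by a given Brownian motion,
are the closest in method that we know of. The point made here is that the same device
settles {\em weak} convergence, where the noise and the filtration change. The use of
Chebyshev's inequality to bound Choquet integrals and the computation in
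Lemma~\ref{lem:step} are adapted from \cite{MPS}, and are given in full.
\bigskip

{\bf Contents.} Section~\ref{sec:prel} introduces the L\'evy process and the random
walks. Section~\ref{sec:Ch} recalls Choquet-type integrals and the two kinds of
spectral risk measure. The limit theorem is stated and proved in Section~\ref{sec:lim}.

\section{Preliminaries}\label{sec:prel}
We fix $T>0$ and $k\in\mathbb N$, and write $\R^k_0=\R^k\backslash\{0\}$. The space
$\DD^k$ of RCLL paths $\w:[0,T]\to\R^k$ carries the Skorokhod $J_1$-topology, and
$\delta\w(s)=\w(s)-\w(s-)$ is the jump of $\w$ at $s$. We denote the supremum norm by
$\|\cdot\|_\infty$, convergence in law by $\dto$, and the indicator of a set $A$ by
$I_A$.

\subsection{Continuous-time setting}\label{sec:cont}
Let $\nu$ be a measure on $\R^k_0$, of total mass $\bar\nu\in(0,\infty]$, such that
\begin{equation}\label{nu2}
\nu_2:=\int_{\R^k_0}|x|^2\,\nu(\td x)<\infty.
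\end{equation}
Let $N$ be a Poisson random measure with intensity $\td t\,\nu(\td x)$, let $\tilde N$
be its compensated version, and put
$L_t=\int_{(0,t]\times\R^k_0}x\,\tilde N(\td s\times\td x)$. In the completed
right-continuous filtration $(\F_t)$ generated by $N$, the sigma-algebra $\F_t$ agrees
up to null sets with $\sigma(L_s,s\leq t)$; in particular, $\F_0$ is trivial. We write
$|\cdot|_{2,\nu}$ for the norm of $\mc L^2(\nu)$, and $\HH$ for the space of
predictable integrands $Z=(Z_t(x))$ with
$$\|Z\|^2_{\HH}:=\E\left[\int_0^T|Z_t|^2_{2,\nu}\,\td t\right]<\infty.$$

\begin{Def}\label{def:elem}
Take times $0=s_0<\cdots<s_m=T$, a non-empty compact set $Q\subset\R^k_0$, and bounded
continuous functions $f_j:(\R^k)^j\times\R^k\to\R$, $1\leq j\leq m$, that vanish when
the last argument is outside $Q$. The corresponding {\em elementary integrand} $z$ is
given, for $\w\in\DD^k$, by
$$z^\w_t=h_j^\w\quad\text{for }t\in(s_{j-1},s_j],\qquad
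h_j^\w(x):=f_j(\w(s_0),\ldots,\w(s_{j-1}),x).$$
\end{Def}

The processes $z^L$, with $z$ elementary, form a {\em dense} linear subspace of $\HH$.
Indeed, the products $I_AI_{(a,b]}(t)I_B(x)$, with $A\in\F_a$ and $B$ a relatively
compact Borel subset of $\R^k_0$, span a dense subspace. Here $I_A$ is an
$\mc L^2(\P)$-limit of bounded continuous functions of finitely many $L_s$, $s\leq a$,
and $I_B$ is an $\mc L^2(\nu)$-limit of continuous functions with compact support in
$\R^k_0$.

\subsection{Discrete-time lattice setting}\label{sec:disc}
For $n\in\mathbb N$ let $\D=T/n$ and $t_i=i\D$. Limits in $\D$ are taken as
$n\to\infty$. The step distribution of \cite[Section 2.4]{MPS} can be described as
follows. Let $c_\D=c+(\log\D)^-$ for a constant $c\ge1$. Round each coordinate of
$x\in\R^k$ towards zero to a multiple of $\sqrt\D$. Let $r_\D(x)$ be the resulting
point if its norm exceeds $\sqrt{c_\D\nu_2\D}$, and let $r_\D(x)=0$ otherwise. Then
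\begin{equation}\label{round}
|r_\D(x)|\leq|x|,\qquad r_\D(x)\to x.
\end{equation}
Let $\xi,\xi_1,\ldots,\xi_n$ be IID with $\P(\xi=y)=\D\,\nu(r_\D=y)$ for $y\neq0$, the
remaining mass being placed at zero. This is possible since, by Chebyshev's inequality,
\begin{equation}\label{move}
\P(\xi\neq0)=\D\,\nu(r_\D\neq0)\leq\min\{1/c_\D,\ \D\bar\nu\}.
\end{equation}
Given constants $b_\D\in\R^k$ with
\begin{equation}\label{centre}
b_\D=\E[\xi]+o(\D),
\end{equation}
we set $\eta=\xi-b_\D$ and $\eta_i=\xi_i-b_\D$, and define
$$L^\D_t=\sum_{0<t_i\leq t}\eta_i,\qquad
\F^\D_t=\sigma(\eta_i:0<t_i\leq t),\qquad
\nu^\D(\td x)=\frac1\D\,\P(\eta\in\td x).$$
The zero-mean walks of \cite{MPS} are the case $b_\D=\E[\xi]=0$; see also
Remark~\ref{rem:main}(ii).

\subsection{Convergence}\label{sec:conv}
We use four standard facts, for which see \cite[Theorems 4.27 and 4.28, Lemma 4.11,
Theorem 16.14]{Kal}. In the first two the random elements take values in separable
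metric spaces.
\begin{itemize}
\item[{\bf (W1)}] Let $X_n\dto X$ and $\P(X\in A)=1$. If $\Phi_n,\Phi$ are measurable
and $\Phi_n(x_n)\to\Phi(x)$ whenever $x_n\to x\in A$, then $\Phi_n(X_n)\dto\Phi(X)$.
\item[{\bf (W2)}] Let $X_n^l\dto X^l$ as $n\to\infty$ for each $l$, and $X^l\dto X$. If
for all $\e>0$ we have $\lim_l\limsup_n\P(\mathrm{dist}(X_n,X^l_n)>\e)=0$, then
$X_n\dto X$.
\item[{\bf (W3)}] If $0\leq X_n\dto X$ and each $X_n$ is integrable, then
$\E[X]\leq\liminf_n\E[X_n]$. Moreover, $\E[X_n]\to\E[X]<\infty$ if and only if $(X_n)$
is uniformly integrable.
\item[{\bf (W4)}] (Skorokhod) If the values at $T$ of random walks on the grids $(t_i)$,
started at zero and with IID steps, converge in law to $L_T$, then their
piecewise-constant interpolations converge in law to $L$ in $\DD^k$.
\end{itemize}

\begin{Lemma}\label{lem:walk}
{\bf (i)} $L^\D\dto L$ in $\DD^k$. {\bf (ii)} The variables $\|L^\D\|^2_\infty$ are
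uniformly integrable. {\bf (iii)} $\nu^\D\to\nu$ vaguely on $\R^k_0$.
\end{Lemma}
\begin{proof}{}
By \eqref{centre}, $L^\D$ differs from the martingale $M^\D=L^\D-\E[L^\D]$ by a
deterministic function that tends to zero uniformly. So it suffices to prove (i) and
(ii) for $M^\D$.

(i) We have $\E[|\xi|^2]\leq\D\nu_2$. By \eqref{move} and the Cauchy--Schwarz
inequality, the mean $\mu_\D=\E[\xi]$ satisfies $|\mu_\D|^2\leq\D\nu_2/c_\D=o(\D)$. Put
$\psi(u)=\int(\te{\ii u\cdot x}-1-\ii u\cdot x)\nu(\td x)$. By \eqref{nu2},
\eqref{round} and dominated convergence,
\begin{align*}
\E\big[\te{\ii u\cdot(\xi-\mu_\D)}\big]
&=\big(1+\ii u\cdot\mu_\D+\D\psi(u)+o(\D)\big)\big(1-\ii u\cdot\mu_\D+o(\D)\big)\\
&=1+\D\psi(u)+o(\D).
\end{align*}
The $n$th power tends to $\te{T\psi(u)}$, so $M^\D_T\dto L_T$ and (W4) applies.

(ii) Since $\E[|M^\D_T|^2]\leq T\nu_2=\E[|L_T|^2]$, the variables $|M^\D_T|^2$ are
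uniformly integrable by (W3). Doob's inequality for the submartingale $(|M^\D|-a)^+$
gives
$$\E\big[\|M^\D\|_\infty^2I_{\{\|M^\D\|_\infty>2a\}}\big]
\leq4\,\E\big[((\|M^\D\|_\infty-a)^+)^2\big]
\leq16\,\E\big[((|M^\D_T|-a)^+)^2\big],$$
which tends to zero as $a\to\infty$, uniformly in $\D$.

(iii) Let $h$ be bounded, continuous and zero on $\{|x|\leq2d\}$ for some $d>0$.
Eventually $|b_\D|\leq d$, and then
$\int h\,\td\nu^\D=\int_{\{|x|>d\}}h(r_\D(x)-b_\D)\,\nu(\td x)$. This tends to
$\int h\,\td\nu$ by bounded convergence.
\end{proof}

\section{Choquet-type integrals and spectral risk measures}\label{sec:Ch}
\subsection{Choquet-type integrals}
By a {\em concave distortion} we mean a continuous, non-decreasing and concave function
that vanishes at zero. A {\em concave probability distortion} is such a function $\Psi$
on $[0,1]$ with $\Psi(1)=1$. With $\WH\Psi(p)=1-\Psi(1-p)$, its Choquet expectation is
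\begin{equation}\label{choquet}
\Ch^\Psi(V)=\int_0^\infty\Psi(\P(V>a))\,\td a-\int_0^\infty\WH\Psi(\P(V<-a))\,\td a.
\end{equation}
For integrable $V$ the second integral is finite, as $\WH\Psi(p)\leq p\leq\Psi(p)$.
Subtracting the same formula with $\Psi(p)=p$ gives
\begin{equation}\label{excess}
\Ch^\Psi(V)-\E[V]=\int_\R\big(\Psi(p_a)-p_a\big)\,\td a\ \ge0,\qquad p_a:=\P(V>a).
\end{equation}
A concave distortion of a finite measure is a submodular set function, so that its
Choquet integral is subadditive; see \cite[Chapters 5 and 6]{Den}. We use this
classical theorem in two forms.
\begin{itemize}
\item[{\bf (C1)}] On random variables for which the integrals in \eqref{choquet} are
finite, $\Ch^\Psi$ is monotone and subadditive, and $\Ch^\Psi(V+a)=\Ch^\Psi(V)+a$ for
$a\in\R$.
\item[{\bf (C2)}] For a concave distortion $\gamma$ on $\R_+$ and a finite measure
$\mu$, the map $f\mapsto\int_0^\infty\gamma(\mu(f>a))\,\td a$ is monotone and
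subadditive on non-negative measurable functions. By monotone convergence the same is
true for sigma-finite $\mu$.
\end{itemize}

\subsection{Iterated spectral risk measures}
The conditional Choquet expectation $\Ch^\Psi(\,\cdot\,|\F^\D_{t_{i-1}})$ is obtained by
using conditional probabilities in \eqref{choquet}. As the steps are independent, its
value at $f(\eta_1,\ldots,\eta_i)$ is found by freezing $\eta_1,\ldots,\eta_{i-1}$ and
applying $\Ch^\Psi$ to the resulting function of $\eta_i$.

\begin{Def}\label{def:iter}
The {\em iterated spectral risk measure} of $X\in\mc L^2(\F^\D_T)$ associated to a
concave probability distortion $\Psi$ is the process $\Sp(X)$ that is constant on each
interval $[t_{i-1},t_i)$ and satisfies
$$\Sp_T(X)=-X,\qquad
\Sp_{t_{i-1}}(X)=\Ch^\Psi\big(\Sp_{t_i}(X)\,\big|\,\F^\D_{t_{i-1}}\big),
\quad 1\leq i\leq n.$$
\end{Def}
For the distortions considered below, the proof of Lemma~\ref{lem:stab} shows that this
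recursion stays within $\mc L^2$.

\subsection{Dynamic spectral risk measures}
\begin{As}\label{As:G}
$\G_+,\G_-:\R_+\to\R_+$ are concave distortions such that $\G_-(y)\leq y$ for all $y$
and $\int_0^{\bar\nu}\G_\pm(y)\,y^{-3/2}\,\td y<\infty$.
\end{As}
Put $\G(y)=(\G_++\G_-)(y\wedge\bar\nu)$. A change of variables shows that
\begin{equation}\label{kappa}
\int_0^\infty\G(v^2/a^2)\,\td a=\kappa v\quad\text{for }v\ge0,\qquad
\kappa:=\frac12\int_0^\infty\G(y)\,y^{-3/2}\,\td y<\infty.
\end{equation}
The {\em spectral driver function} is
\begin{equation}\label{driver}
\bar g(h)=\int_0^\infty\big\{\G_+(\nu(h>a))+\G_-(\nu(h<-a))\big\}\,\td a,
\qquad h\in\mc L^2(\nu).
\end{equation}
By Chebyshev's inequality and \eqref{kappa}, $0\leq\bar g(h)\leq\kappa|h|_{2,\nu}$.
Since $(h+h')^\pm\leq h^\pm+(h')^\pm$, (C2) shows that $\bar g$ is subadditive. Hence
\begin{equation}\label{lip}
|\bar g(h)-\bar g(h')|\leq\kappa\,|h-h'|_{2,\nu}.
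\end{equation}
The driver being Lipschitz, for each $X\in\mc L^2(\F_T)$ there is a unique pair $(Y,Z)$,
with $Y$ adapted and RCLL, $\E[\|Y\|^2_\infty]<\infty$ and $Z\in\HH$, such that
\begin{equation}\label{bsde}
Y_t=-X+\int_t^T\bar g(Z_s)\,\td s
-\int_{(t,T]\times\R^k_0}Z_s(x)\,\tilde N(\td s\times\td x),\qquad t\in[0,T];
\end{equation}
see \cite{TL,BBP}.

\begin{Def}\label{def:dsr}
The {\em dynamic spectral risk measure} of $X\in\mc L^2(\F_T)$ is the process
$\rho^{\bar g}(X)=Y$ in \eqref{bsde}.
\end{Def}

\section{Limit theorem}\label{sec:lim}
The distortions are scaled as in \cite[Definition 5.1]{MPS}.

\begin{As}\label{As:Psi}
The $\Psi_\D$ are concave probability distortions such that, for some numbers
$\Upsilon_\D\to0$ and all $p\in(0,1)$,
\begin{equation}\label{scale}
\big|\Psi_\D(p)-p-\D\,\G_\D(p)\big|\leq\Upsilon_\D\,\D\,\G_\D(p),
\end{equation}
where $\G_\D(p)=\G_+(p/\D)$ if $p\leq\frac12$, and $\G_\D(p)=\G_-((1-p)/\D)$ if
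$p>\frac12$.
\end{As}
Discarding finitely many $\D$, we may suppose that $\Upsilon_\D\leq1$. We write
$\Ch^\D$ and $\Sp^\D$ for the Choquet expectation and the iterated spectral risk
measure associated to $\Psi_\D$.

\begin{Thm}\label{main}
Suppose that \eqref{nu2}, \eqref{centre} and Assumptions~\ref{As:G} and~\ref{As:Psi}
hold. Let $F:\DD^k\to\R$ be measurable, continuous at almost every path of $L$, and
such that $|F(\w)|\leq c_F(1+\|\w\|_\infty)$ for some constant $c_F$ and all $\w$. Then
$$\big(L^\D,\ \Sp^\D(F(L^\D))\big)\dto\big(L,\ \rho^{\bar g}(F(L))\big)
\qquad\text{in }\DD^{k+1}.$$
\end{Thm}

\begin{Rem}\label{rem:main}
{\bf (i)} The convergence of the second component is \cite[Theorem 5.2]{MPS}. It is
assumed there in addition that $\nu$ has no atoms and has a moment of some order larger
than two, and that $\G_\pm$ are bounded.

\noindent{\bf (ii)} In \cite{MPS} the walks are stipulated to have mean zero, but
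$\E[\xi]$ need not vanish if $\nu$ is asymmetric. This is why we allow for the constants
$b_\D$. Condition \eqref{centre} excludes no case in which the limit theorem is true.
Indeed, $L^\D_T=M^\D_T+T(\E[\xi]-b_\D)/\D$, and $M^\D_T\dto L_T$ by the proof of
Lemma~\ref{lem:walk}. So the convergence $\Sp^\D_T(F(L^\D))\dto\rho^{\bar g}_T(F(L))$,
with $F(\w)$ running through the coordinates of $\w(T)$, implies \eqref{centre}.
\end{Rem}

\subsection{One-step estimates}
We begin with observation (c) of the Introduction.

\begin{Lemma}\label{lem:stab}
For $X,X'\in\mc L^2(\F^\D_T)$ and $\e>0$ we have
$$\P\big(\|\Sp^\D(X)-\Sp^\D(X')\|_\infty>\e\big)
\leq\e^{-2}\,\te{16\kappa^2T}\,\E\big[|X-X'|^2\big].$$
\end{Lemma}
\begin{proof}{}
Let $V$ be a square-integrable function of $\eta$, with mean $\mu$ and variance
$\sigma^2$. Put $p_a=\P(V>a)$ and $q_a=p_a\wedge(1-p_a)$. Chebyshev's inequality gives
$q_a\leq\sigma^2/(a-\mu)^2$ for $a\neq\mu$. Since $V$ is constant on $\{\xi=0\}$, we
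also have $q_a\leq\D\bar\nu$ by \eqref{move}, so that \eqref{scale} yields
$\Psi_\D(p_a)-p_a\leq2\D\,\G(q_a/\D)$. By \eqref{excess}, \eqref{kappa} and the
Cauchy--Schwarz inequality in $\R^2$,
\begin{align*}
\Ch^\D(V)&\leq\mu+2\D\int_\R\G\left(\frac{\sigma^2}{\D(a-\mu)^2}\right)\td a\\
&=\mu+4\kappa\sqrt\D\,\sigma\ \leq\ (1+16\kappa^2\D)^{1/2}\,\E[V^2]^{1/2}.
\end{align*}
For two such variables $V,V'$, (C1) now gives
$$|\Ch^\D(V)-\Ch^\D(V')|^2\leq\Ch^\D(|V-V'|)^2\leq(1+16\kappa^2\D)\,\E[|V-V'|^2].$$
We apply this inequality conditionally on $\F^\D_{t_{i-1}}$. With $V'=0$ it shows that
the recursion in Definition~\ref{def:iter} preserves square-integrability. In general it
shows that
$$(1+16\kappa^2\D)^i\,\big|\Sp^\D_{t_i}(X)-\Sp^\D_{t_i}(X')\big|^2,\qquad i=0,\ldots,n,$$
is a submartingale. Doob's maximal inequality and the bound
$(1+16\kappa^2\D)^n\leq\te{16\kappa^2T}$ give the assertion.
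\end{proof}

For a compact set $Q\subset\R^k_0$, let $C_Q$ be the space of continuous functions on
$\R^k$ that vanish outside $Q$. For $h\in C_Q$ we put
\begin{equation}\label{GG}
G_\D(h)=\frac1\D\,\Ch^\D(h(\eta)),\qquad G(h)=\int h\,\td\nu+\bar g(h).
\end{equation}

\begin{Lemma}\label{lem:step}
There is a constant $c_Q$ such that, for all small $\D$,
$|G_\D(h)|\leq c_Q\|h\|_\infty$ on $C_Q$. If $h_\D\to h$ uniformly in $C_Q$, then
$G_\D(h_\D)\to G(h)$.
\end{Lemma}
\begin{proof}{}
By \eqref{choquet} we have
\begin{equation}\label{layer}
G_\D(h)=\int_0^{\|h\|_\infty}
\big\{\varphi^+_\D(\nu^\D(h>a))-\varphi^-_\D(\nu^\D(h<-a))\big\}\,\td a,
\end{equation}
where $\varphi^+_\D(y)=\Psi_\D(\D y)/\D$ and $\varphi^-_\D(y)=\WH\Psi_\D(\D y)/\D$. The
arguments of $\varphi_\D^\pm$ lie in $[0,q]$, where $q=\sup_\D\nu^\D(Q)$ is finite by
Lemma~\ref{lem:walk}(iii). Eventually $\D q<\frac12$, so \eqref{scale} shows that
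$$\varphi^\pm_\D(y)\to y\pm\G_\pm(y)\qquad\text{uniformly on }[0,q].$$
This gives the first assertion. Next, for $0<\e<a$ and small $\D$, the set $\{h_\D>a\}$
lies between the open set $\{h>a+\e\}$ and the compact set
$\{h\ge a-\e\}\subset Q$. By vague convergence, and letting $\e\searrow0$, we get
$\nu^\D(h_\D>a)\to\nu(h>a)$ whenever $\nu(h=a)=0$, that is, for all but countably many
$a>0$. The same holds for $-h_\D$ and $-h$. The second assertion follows by bounded
convergence in \eqref{layer}.
\end{proof}

\subsection{Forward solutions and proof of the theorem}
Fix $y\in\R$ and an elementary integrand $z$. We define measurable maps
$\Phi,\Phi^\D:\DD^k\to\DD^1$ by
\begin{align*}
\Phi_t(\w)&=y+\sum_{0<s\leq t}z^\w_s(\delta\w(s))-\int_0^tG(z^\w_s)\,\td s,\\
\Phi^\D_t(\w)&=y+\sum_{0<s\leq t}z^\w_s(\delta\w(s))
-\D\sum_{0<t_i\leq t}G_\D(z^\w_{t_i}).
\end{align*}
The sum over $s$ is finite, because only finitely many jumps of $\w$ lie in $Q$. Put
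$U=\Phi(L)$ and $U^\D=\Phi^\D(L^\D)$. As $N$ is the jump measure of $L$, the definition
of $G$ gives
\begin{equation}\label{forward}
U_t=y-\int_0^t\bar g(z^L_s)\,\td s
+\int_{(0,t]\times\R^k_0}z^L_s(x)\,\tilde N(\td s\times\td x).
\end{equation}
The next result contains observations (a) and (b). The treatment of the jumps in
part (ii) is the usual one; compare \cite[Corollary VI.2.8]{JS}.

\begin{Prop}\label{prop:fwd}
{\bf (i)} $U^\D=\Sp^\D(-U^\D_T)$. {\bf (ii)} $(L^\D,U^\D)\dto(L,U)$ in $\DD^{k+1}$.
{\bf (iii)} The variables $|U^\D_T|^2$ are uniformly integrable.
\end{Prop}
\begin{proof}{}
(i) The process $U^\D$ is bounded and constant between grid points, and
$$U^\D_{t_i}=U^\D_{t_{i-1}}+h(\eta_i)-\D\,G_\D(h),\qquad h=z^{L^\D}_{t_i}.$$
The function $h$ depends only on values of $L^\D$ strictly before $t_i$, and hence only
on $\eta_1,\ldots,\eta_{i-1}$. Freezing these and using (C1) and \eqref{GG}, we find
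$\Ch^\D(U^\D_{t_i}|\F^\D_{t_{i-1}})=U^\D_{t_{i-1}}$. This is the recursion in
Definition~\ref{def:iter}.

(ii) Almost surely $L$ does not jump at $s_1,\ldots,s_m$. By Lemma~\ref{lem:walk}(i) and
(W1), it is enough to show that $(\w_\D,\Phi^\D(\w_\D))\to(\w,\Phi(\w))$ whenever
$\w_\D\to\w$ in $\DD^k$ and $\w$ is continuous at these times. Choose increasing
homeomorphisms $\lambda_\D$ of $[0,T]$ such that $\lambda_\D\to\mathrm{id}$ and
$\w_\D\circ\lambda_\D\to\w$ uniformly. We show that
$\Phi^\D(\w_\D)\circ\lambda_\D\to\Phi(\w)$ uniformly as well.

We have $\w_\D(s_j)\to\w(s_j)$ for all $j$. As $f_j$ is uniformly continuous on compact
sets, $h_j^{\w_\D}\to h_j^\w$ uniformly, and so $G_\D(h_j^{\w_\D})\to G(h_j^\w)$ by
Lemma~\ref{lem:step}. Therefore
$$\D\sum_{0<t_i\leq t}G_\D(z^{\w_\D}_{t_i})
=\sum_{j=1}^mG_\D(h_j^{\w_\D})\,\D\,\#\{i:s_{j-1}<t_i\leq s_j\wedge t\}
\ \to\ \int_0^tG(z^\w_s)\,\td s$$
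uniformly in $t$. The limit is continuous in $t$, so the convergence persists when $t$
is replaced by $\lambda_\D(t)$ on the left.

For the jump term, let $R$ be the finite set of times $s$ with
$|\delta\w(s)|\ge\frac12\mathrm{dist}(0,Q)$. Since
$\delta\w_\D(\lambda_\D(s))\to\delta\w(s)$ uniformly in $s$, we have for small $\D$ and
all $t$
$$\sum_{0<s\leq\lambda_\D(t)}z^{\w_\D}_s(\delta\w_\D(s))
=\sum_{s\in R,\ s\leq t}z^{\w_\D}_{\lambda_\D(s)}\big(\delta\w_\D(\lambda_\D(s))\big).$$
Each $s\in R$ lies in an open interval $(s_{j-1},s_j)$, and so does $\lambda_\D(s)$
eventually. The corresponding summand thus tends to
$h_j^\w(\delta\w(s))=z^\w_s(\delta\w(s))$. As $R$ is finite, the jump term converges
uniformly in $t$.

(iii) By Lemma~\ref{lem:step}, $|U^\D_T|\leq c'(1+B_\D)$, where $c'$ does not depend on
$\D$ and $B_\D=\#\{i:\eta_i\in Q\}$. The variable $B_\D$ is binomial, and
$\E[2^{B_\D}]=(1+\D\nu^\D(Q))^n\leq\te{T\nu^\D(Q)}$ is bounded in $\D$.
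\end{proof}

\begin{proof}{ of Theorem~\ref{main}}
By Doob's inequality $F(L)$ is square-integrable. Let $(Y,Z)$ solve \eqref{bsde} with
$X=F(L)$. Then $Y_0$ is a constant, and $Y$ satisfies \eqref{forward} with $(Y_0,Z)$ in
place of $(y,z^L)$. Take an elementary integrand $z$, and construct $U$ and $U^\D$ from
$z$ and $y=Y_0$. By \eqref{lip}, Doob's inequality and the It\^o isometry,
\begin{equation}\label{YU}
\E\big[\|Y-U\|^2_\infty\big]\leq(2\kappa^2T+8)\,\|Z-z^L\|^2_{\HH}.
\end{equation}
The map $(\w,u)\mapsto F(\w)+u(T)$ is continuous at almost every path of $(L,U)$, so
$F(L^\D)+U^\D_T\dto F(L)+U_T=U_T-Y_T$ by Proposition~\ref{prop:fwd}(ii) and (W1). The
squares of these variables are uniformly integrable, by the growth bound on $F$,
Lemma~\ref{lem:walk}(ii) and Proposition~\ref{prop:fwd}(iii). Hence, by (W3),
$$\E\big[|F(L^\D)+U^\D_T|^2\big]\to\E\big[|U_T-Y_T|^2\big].$$
We now apply Lemma~\ref{lem:stab} with $X=F(L^\D)$ and $X'=-U^\D_T$. In view of
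Proposition~\ref{prop:fwd}(i) we obtain, for every $\e>0$,
\begin{equation}\label{SU}
\limsup_{\D\searrow0}\P\big(\|\Sp^\D(F(L^\D))-U^\D\|_\infty>\e\big)
\leq\e^{-2}\,\te{16\kappa^2T}\,\E\big[\|Y-U\|^2_\infty\big].
\end{equation}
Finally, let $z$ run through a sequence of elementary integrands with $z^L\to Z$ in
$\HH$, which exists by Section~\ref{sec:cont}. For each term of the sequence we have
$(L^\D,U^\D)\dto(L,U)$. Along the sequence, \eqref{YU} shows that $(L,U)\dto(L,Y)$ and
that the right-hand side of \eqref{SU} tends to zero. Since the Skorokhod distance is
at most the uniform distance, (W2) yields $(L^\D,\Sp^\D(F(L^\D)))\dto(L,Y)$.
\end{proof}

\end{document}
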